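# A short proof of Smilga's theorem on proper affine actions with handlebody quotient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smilga proved that, for odd $d$, every sufficiently contracting generalized Schottky subgroup of $SO(d+1,d)$ has a nonempty open set of affine deformations that act properly discontinuously, with quotient a handlebody. We give a short elementary proof. The main point is that the function $\max(Q(x),\delta|x|^2)$, where $Q$ is the invariant quadratic form, increases by a definite amount at each step of ping-pong. This is checked on one generator at a time, so the eigenvalues and eigenspaces of products are never needed. The resulting contraction threshold is explicit and independent of the dimension.

## 1. Introduction

### 1.1. Setting

We use the definitions of [11], written in coordinates. Let $d$ be odd, and equip $E=\mathbb R^{d+1}\oplus\mathbb R^d$ with the form $Q(p,q)=|p|^2-|q|^2$. Brackets $\langle\cdot,\cdot\rangle$ and the symbol $\perp$ refer to $Q$. Norms, distances and angles are Euclidean. Note that $|\langle x,y\rangle|\le |x||y|$.

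A maximal totally isotropic subspace $V$ is the graph of a linear isometric embedding $\mathbb R^d\to\mathbb R^{d+1}$. Thus $V=\{(R(q,0),q):q\in\mathbb R^d\}$ for a unique $R\in SO(d+1)$. The vector $\nu=(R(0,1),0)$ satisfies $|\nu|=Q(\nu)=1$ and $V^\perp=V\oplus\mathbb R\nu$. The *positive wing* of $V$ is
$$W(V)=V+\mathbb R_{\ge0}\,\nu=\{(R(q,\lambda),q):q\in\mathbb R^d,\ \lambda\ge0\}.$$

The following known fact [1, 11] is the only place where the parity of $d$ enters.

**Lemma 1.** *If $V\cap V'=\{0\}$, then $W(V)\cap W(V')=\{0\}$.*

*Proof.* A nonzero common vector gives $R(q,\lambda)=R'(q,\lambda')\ne0$ with $\lambda,\lambda'\geq 0$. Comparing norms gives $\lambda=\lambda'$, so $R^{-1}R'$ has a nonzero fixed vector. The fixed space of a rotation has even codimension, and $d+1$ is even. So this fixed space has dimension at least $2$ and contains some $(q',0)\neq0$. Then $V\cap V'\ne\{0\}$. ∎

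A map $g\in O(Q)$ is *pseudohyperbolic* if $1$ is a simple eigenvalue and there is no other eigenvalue of modulus $1$. Then
$$E=V_>(g)\oplus\ker(g-1)\oplus V_<(g),$$
where the outer summands correspond to the eigenvalues of modulus $>1$ and $<1$. Iterating $g^{\pm1}$ in $\langle gx,gy\rangle=\langle x,y\rangle$ shows that both are totally isotropic and orthogonal to $\ker(g-1)$. Hence both have dimension $d$. The form puts them in duality, so $\det g=1$.

Let $g_1,\dots,g_n$ be pseudohyperbolic, with $n\ge1$. Put $I=\{\pm1,\dots,\pm n\}$ and $g_{-i}=g_i^{-1}$. For $a\in I$, put $V_a=V_>(g_a)$ and $W_a=W(V_a)$. The generators are

* *$\varepsilon$-separated* if nonzero vectors of $W_a$ and $W_b$ make an angle at least $\varepsilon$ whenever $a\ne b$;
* *$s$-contracting* if $|g_aw|\le s|w|$ for all $a\in I$ and $w\in V_{-a}$.

In the language of [11], they then generate an $s$-contracting group based on an $\varepsilon$-separated frameset. By Lemma 1, if the $V_a$ are pairwise transversal, the generators are $\varepsilon$-separated for some $\varepsilon>0$. Necessarily $\varepsilon\le\pi/2$, since each wing contains a line.

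A *handlebody with $n$ handles* is obtained from a closed ball by choosing $2n$ disjoint smooth closed discs of full dimension in its boundary and identifying them in pairs by diffeomorphisms. An *open handlebody* is the interior of a handlebody.

**Theorem** (Smilga [11], here with an explicit constant). *Let $0<\varepsilon\le\pi/2$ and*
$$s=\tfrac1{32}\sin^5(\varepsilon/2).$$
*Let $g_1,\dots,g_n$ be pseudohyperbolic, $\varepsilon$-separated and $s$-contracting. Then:*

1. *The group $G$ generated by $g_1,\dots,g_n$ is free on these generators.*
2. *There is a nonempty open set $\mathbf T\subset E^n$ such that, for every $(t_1,\dots,t_n)\in\mathbf T$, the group $\Gamma$ generated by the maps $\gamma_i(x)=g_ix+t_i$ acts properly discontinuously on $E$.*
3. *For each such $\Gamma$, the quotient $E/\Gamma$ is homeomorphic to an open $(2d+1)$-dimensional handlebody with $n$ handles.*

This is the Main Theorem of [11], in the precise form given in Section 5 of that paper.

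### 1.2. Previous work

Margulis [10] found the first proper affine actions of nonabelian free groups, in the case $d=1$. Drumm [7] constructed fundamental domains for them, bounded by crooked planes; Charette and Goldman [3] give a detailed account. In dimension three, the handlebody conclusion is now known much more generally, by work of Choi–Goldman [4] and Danciger–Guéritaud–Kassel [6]. See [5] for a survey.

Abels, Margulis and Soifer [1] constructed proper actions for every odd $d$, and Smilga [11] proved the theorem above. Goldman–Labourie–Margulis [9] and Ghosh–Treib [8] give properness criteria in terms of Margulis invariants, which do not identify the quotient. Burelle and Žager Korenjak [2] obtain proper deformations with handlebody quotient for positive Anosov representations of free groups, with no quantitative contraction hypothesis. Their argument uses total positivity and does not cover the theorem above, whose generators may have nonreal eigenvalues when $d\geq3$.

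To my knowledge, Smilga's is the only previous proof of the full statement. Its hard step is to show that the translates of the proposed fundamental domain cover $E$. For this, he first studies proximal maps on $\mathbb P(\Lambda^dE)$. He deduces that all nontrivial cyclically reduced words are uniformly pseudohyperbolic, with controlled attracting subspaces. Then, following [7, 3], he slices a nested sequence of domains by a positive definite subspace and bounds the gaps between supporting hyperplanes.

### 1.3. What is new

We replace both of these stages by one inequality (Lemma 3) for the function
$$F(x)=\max\big(Q(x),\,\delta|x|^2\big).$$
Suppose the direction of $x$ is not close to the wing $W_a$. If $x$ has a substantial component in $V_{-a}$, then $\gamma_a^{-1}$ greatly increases its Euclidean norm. Otherwise $x$ is close to the other half of $V_a^\perp$, where $F=Q$. There the linear part of $\gamma_a^{-1}$ preserves $Q$, and the translation increases it. So $F$ increases in both cases, and the covering property follows by descent.

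We also use walls that are graphs of explicit functions. This lets us write down the homeomorphism onto a handlebody. Our fundamental domain and our set $\mathbf T$ are defined differently from those of [11]; the theorem prescribes neither.

The wings, and the idea of separating cones by translating them along fixed vectors of the generators, come from [10, 7, 1, 11]. Ping-pong and descent on a height function are classical. The proof uses no result from the cited papers.

## 2. An estimate for one generator

Put
$$r=\sin(\varepsilon/2),\qquad \delta=r^2/2,\qquad\text{so that } s=r^5/32 .$$
Let $U_a$ be the set of nonzero vectors making an angle less than $\varepsilon/2$ with some nonzero vector of $W_a$. The $U_a$ are pairwise disjoint open cones, and
$$\operatorname{dist}(x,W_a)\ge r|x|\qquad\text{for }x\notin U_a. \tag{1}$$
Let $S$ be the unit sphere of $E$, and let $K_a$ be the compact set $S\setminus U_a$.

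Write $W_a=V_a+\mathbb R_{\ge0}\nu_a$ as in §1.1. The line $\ker(g_a-1)$ is a complement of $V_a$ in $V_a^\perp$, so it contains a unique vector $e_a\in\nu_a+V_a$. We have $Q(e_a)=1$ and $W_a=V_a+\mathbb R_{\ge0}e_a$. Since $W_a\cap W_{-a}=\{0\}$, it follows that $e_{-a}=-e_a$.

If $x=u+\tau e_a+w$ with $u\in V_a$ and $w\in V_{-a}$, then
$$|u|,\ |\tau|,\ |w|\ \le\ |x|/r. \tag{2}$$
To see this, replace $x$ by $-x$ if necessary, so that $\tau\ge0$. By (1), $|y-z|\ge r\max(|y|,|z|)$ for all $y\in W_a$ and $z\in W_{-a}$. Apply this to the two expressions
$$x=(u+\tau e_a)-(-w)=u-(\tau e_{-a}-w),$$
and use $\tau^2=Q(u+\tau e_a)\le|u+\tau e_a|^2$.

**The wall functions.** Given $\mathbf t=(t_1,\dots,t_n)$, put $\gamma_{-i}=\gamma_i^{-1}$ and $t_a=\gamma_a(0)$. Then $\gamma_a(x)=g_ax+t_a$ and $g_at_{-a}=-t_a$ for all $a\in I$. We consider only the open set of $\mathbf t$ for which $\langle t_a,e_a\rangle>0$ and $Q(t_a)>0$ for all $a$.

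Since $V_a\oplus V_{-a}=e_a^\perp$, each $x\in E$ can be written uniquely as $x=u+\lambda t_a+w$ with $u\in V_a$ and $w\in V_{-a}$. Define
$$h_a(x)=\lambda+\delta\big(|u|-|g_a^{-1}w|\big).$$
This function is continuous in $(x,\mathbf t)$. It is *homogeneous* in $x$, by which we always mean positively homogeneous of degree one. From $g_a^{-1}x=g_a^{-1}w-\lambda t_{-a}+g_a^{-1}u$ we read off $h_{-a}(g_a^{-1}x)=-h_a(x)$. Also $h_a(x+t_a)=h_a(x)+1$. Therefore
$$h_a(g_ax)=-h_{-a}(x),\qquad h_a(\gamma_ax)=1-h_{-a}(x). \tag{3}$$

**The set $\mathbf T$.** Let $\mathbf T$ consist of those $\mathbf t$ such that, for every $a\in I$ and $x\in K_a$, we have
$$h_a(x)<0 \tag{T1}$$
and at least one of the following two conditions:
$$\operatorname{dist}(g_a^{-1}x,\ \mathbb Rt_{-a})>2/\delta; \tag{T2}$$
$$Q(x)>\delta\quad\text{and}\quad\langle x,t_a\rangle<0. \tag{T3}$$

**Lemma 2.** *The set $\mathbf T$ is open and contains $(e_1,\dots,e_n)$.*

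*Proof.* The conditions are open in $(x,\mathbf t)$ and each $K_a$ is compact, so $\mathbf T$ is open.

Take $\mathbf t=(e_1,\dots,e_n)$, so that $t_a=e_a$ for all $a\in I$. Let $x=u+\tau e_a+w\in K_a$.

*Case 1: $|w|>r^2/8$.* Then $|g_a^{-1}w|\ge|w|/s>4/r^3$. By (2),
$$h_a(x)<\frac1r+\frac\delta r-\frac2r<0 .$$
Every vector of $g_a^{-1}x+\mathbb Re_a$ has $V_{-a}$-component $g_a^{-1}w$. By (2), its norm is at least $r|g_a^{-1}w|>4/r^2=2/\delta$. So (T1) and (T2) hold.

*Case 2: $|w|\le r^2/8$.* If $\tau\ge0$, then $\operatorname{dist}(x,W_a)\le|w|<r$, contrary to (1). Hence $\langle x,e_a\rangle=\tau<0$. Since $x-(\tau\nu_a+w)\in V_a$, inequality (1) gives $r\le|\tau|+|w|$, so $\tau\le-7r/8$. Consequently
$$h_a(x)\le\tau+\delta|u|\le-\frac{7r}8+\frac r2<0 .$$
Finally, $|\langle u,w\rangle|=|\langle x,w\rangle|\le|w|$, so
$$Q(x)=\tau^2+2\langle u,w\rangle\ge\frac{49r^2}{64}-\frac{r^2}4>\delta .$$
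So (T1) and (T3) hold. ∎

From now on, fix any $\mathbf t\in\mathbf T$. The function $F(x)=\max(Q(x),\delta|x|^2)$ satisfies $0\le F(x)\le|x|^2$.

**Lemma 3.** *If $x\neq0$ and $x\notin U_a$, then*
$$F(\gamma_a^{-1}x)\ge F(x)+\min\big(|x|^2,\,Q(t_a)\big).$$

*Proof.* We have $\gamma_a^{-1}x=g_a^{-1}x+t_{-a}=g_a^{-1}(x-t_a)$. If $x/|x|$ satisfies (T2), then
$$F(\gamma_a^{-1}x)\ge\delta\,|g_a^{-1}x+t_{-a}|^2\ge\frac4\delta|x|^2\ge F(x)+|x|^2 .$$
If $x/|x|$ satisfies (T3), then $F(x)=Q(x)$, and
$$F(\gamma_a^{-1}x)\ge Q(x-t_a)=Q(x)-2\langle x,t_a\rangle+Q(t_a)\ge F(x)+Q(t_a).$$
This proves the lemma. ∎

## 3. Freeness and properness

**Proof of part 1.** By (T1) and (3), a nonzero vector $y\notin U_{-a}$ satisfies $h_a(g_ay)>0$, and hence $g_ay\in U_a$. Since $S$ is connected, some $x\in S$ lies in none of the disjoint open sets $U_a$. By induction, a nonempty reduced word $g_{a_k}\cdots g_{a_1}$ sends $x$ into $U_{a_k}$, so it is not the identity. ∎

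It follows that $\Gamma$ is free on $\gamma_1,\dots,\gamma_n$, and that taking linear parts maps it isomorphically onto $G$.

Define
$$H_a=\{h_a\ge\tfrac12\},\qquad \Sigma_a=\{h_a=\tfrac12\},\qquad D=\{x: h_a(x)\le\tfrac12\text{ for all }a\in I\}.$$
By (T1), $H_a\subset U_a$. So the walls $\Sigma_a$ are pairwise disjoint and lie in $D$. By (3), $\gamma_a\Sigma_{-a}=\Sigma_a$.

The sets $H_a$ are closed and do not contain $0$. We can therefore choose $c>0$ with $c\le Q(t_a)$ and $c\le|x|^2$ for all $a\in I$ and $x\in H_a$. If $x\in H_b$ and $a\ne-b$, then $x\notin U_{-a}$. So (T1), (3) and Lemma 3, applied with the index $-a$, give
$$x\in H_b,\ \ a\ne-b\quad\Longrightarrow\quad h_a(\gamma_ax)>1\ \text{ and }\ F(\gamma_ax)\ge F(x)+c. \tag{4}$$

**Proposition 4.** *The translates $\gamma D$, for $\gamma\in\Gamma$, cover $E$, and each bounded set meets $\gamma D$ for only finitely many $\gamma$. If $x$ and $\gamma x$ both lie in $D$ and $\gamma\ne1$, then $\gamma=\gamma_a$ and $x\in\Sigma_{-a}$ for some $a\in I$.*

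*Proof.* Let $x\in D$, and let $\gamma=\gamma_{a_k}\cdots\gamma_{a_1}$ be a reduced word with $k\ge1$. By (3), $h_{a_1}(\gamma_{a_1}x)\ge\frac12$, with equality exactly when $x\in\Sigma_{-a_1}$. If $k\ge2$, repeated use of (4) gives $h_{a_k}(\gamma x)>1$, so $\gamma x\notin D$. This proves the last assertion. The same induction gives
$$|\gamma x|^2\ge F(\gamma x)\ge(k-1)c,$$
which proves the assertion about bounded sets.

Now suppose that the orbit of some point $x_0$ misses $D$. Inductively choose $a_k$ with $h_{a_k}(x_k)>\frac12$, and put $x_{k+1}=\gamma_{a_k}^{-1}x_k$. By (3), $h_{-a_k}(x_{k+1})<\frac12$, so $a_{k+1}\ne-a_k$. Applying (4) to $x_{k+1}\in H_{a_{k+1}}$ gives
$$F(x_{k+1})\le F(x_k)-c\qquad\text{for all }k.$$
This contradicts $F\ge0$. ∎

**Proof of part 2.** Let $K\subset E$ be compact. The set $P=\{\alpha\in\Gamma:\alpha D\cap K\ne\emptyset\}$ is finite. If $y$ and $\gamma y$ both lie in $K$, choose $\alpha$ with $y\in\alpha D$. Then $\alpha\in P$ and $\gamma\alpha\in P$, so $\gamma$ lies in the finite set $PP^{-1}$. Thus $\Gamma$ acts properly discontinuously. The set $\mathbf T$ is nonempty and open by Lemma 2. ∎

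## 4. The quotient is a handlebody

Let $D/{\sim}$ be the space obtained from $D$ by identifying $x\in\Sigma_{-a}$ with $\gamma_ax\in\Sigma_a$, for each $a$. By Proposition 4, the natural map $D/{\sim}\to E/\Gamma$ is a continuous bijection. It is also a closed map: if $Z\subset D$ is closed, then $\Gamma Z$ is a locally finite union of closed sets. Hence
$$E/\Gamma\cong D/{\sim}.$$
To prove part 3, we first make the cones $\{h_a\geq 0\}$ round, and then shrink $D$ radially into the unit ball.

**Step 1: rounding the cones.** For $x=u+\lambda t_a+w$ as in the definition of $h_a$, put
$$\rho_a(x)=\sqrt{|u|^2+|g_a^{-1}w|^2},\qquad \beta_a(x)=\rho_a(x)+\delta\big(|u|-|g_a^{-1}w|\big)\ \ge 0 .$$
By (T1) and compactness, there is $L>0$ such that $\beta_a+Lh_a\le0$ on $K_a$ for all $a$. Define
$$\Phi_a(x)=x+\psi_a(x)\,t_a,\qquad \psi_a=\max\big(0,\ \beta_a+L\min(h_a,0)\big).$$
Along each line directed by $t_a$, the function $\beta_a$ is constant and $h_a$ is increasing. So $\psi_a$ is continuous and nondecreasing there, and $\Phi_a$ maps the line bijectively to itself. Thus $\Phi_a$ is a continuous homogeneous bijection of $E$. Such a map is proper, hence a homeomorphism.

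The map $\Phi_a$ is the identity outside $U_a$, so it preserves $U_a$. The composition $\Phi$ of all the $\Phi_a$ is therefore a homogeneous homeomorphism that agrees with $\Phi_a$ on $U_a$. In particular,
$$\Phi(x)=u+\big(h_a(x)+\rho_a(x)\big)t_a+w\qquad\text{whenever }h_a(x)\ge0. \tag{5}$$
So $\Phi$ maps $\{h_a\ge0\}$ onto the elliptic cone
$$C_a=\{x=u+\lambda t_a+w:\ \lambda\ge\rho_a(x)\}.$$
The set $\Delta_a=C_a\cap S$ is the radial projection of the solid ellipsoid $\{\lambda=1,\ \rho_a\le1\}$, so it is a smooth closed $2d$-disc. These discs are pairwise disjoint, since $\Delta_a\subset U_a$.

Let $J_a$ be the linear map that equals $g_a$ on $V_a\oplus V_{-a}$ and sends $t_{-a}$ to $t_a$. Then $J_{-a}=J_a^{-1}$ and $\rho_a\circ J_a=\rho_a\circ\gamma_a=\rho_{-a}$. Hence $J_aC_{-a}=C_a$, and
$$j_a:\Delta_{-a}\to\Delta_a,\qquad j_a(y)=J_ay/|J_ay|,$$
is a diffeomorphism with inverse $j_{-a}$. For $x\in\Sigma_{-a}$ we have $h_{-a}(x)=h_a(\gamma_ax)=\frac12$, so (5) gives
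$$\Phi(\gamma_ax)=J_a\Phi(x)\qquad(x\in\Sigma_{-a}). \tag{6}$$

**Step 2: shrinking into the ball.** The function
$$m=2\max\big(0,\ \max_{a\in I}h_a\circ\Phi^{-1}\big)$$
is continuous, homogeneous and nonnegative. It is positive exactly on the interiors of the cones $C_a$, and $\Phi(D)=\{m\le1\}$.

Let $B$ be the closed unit ball, and put
$$B^*=\{y\in B:\ 1-|y|+m(y)>0\}=\operatorname{int}B\ \cup\ \bigcup_{a\in I}\mathring\Delta_a,$$
where $\mathring\Delta_a$ is the interior of $\Delta_a$ in $S$. By homogeneity of $m$, the formulas
$$\Psi(x)=\frac{x}{1+|x|-m(x)},\qquad \Psi^{-1}(y)=\frac{y}{1-|y|+m(y)}$$
define mutually inverse continuous maps between $\{m\le1\}$ and $B^*$.

Where $m(x)=1$, we have $\Psi(x)=x/|x|$. So the homeomorphism $\Psi\circ\Phi:D\to B^*$ maps $\Sigma_a$ onto $\mathring\Delta_a$. By (6), it turns the identification by $\gamma_a$ into the identification by $j_a$.

Thus $E/\Gamma$ is homeomorphic to $B^*$ with $\mathring\Delta_{-i}$ glued to $\mathring\Delta_i$ by $j_i$, for $i=1,\dots,n$. This is the interior of the handlebody obtained from $B$ by gluing $\Delta_{-i}$ to $\Delta_i$ by $j_i$. It is orientable, because each $\det g_i=1$. This proves part 3 and completes the proof of the theorem. ∎
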